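\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\def\R{\mathbb R}
\def\p{\partial}
\def\Src{\mathcal S}
\def\Rec{\mathcal R}
\def\T{\mathcal T}
\def\inter{\mathrm{int}}
\def\e{\varepsilon}
\def\bar{\overline}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}

\title[Generic uniqueness with disjoint data]{Generic uniqueness for the Riemannian wave equation with sources and receivers on disjoint sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the recovery of a compact Riemannian manifold from waves that are sent from an open set $\Src$ and recorded on an open set $\Rec$. The two sets may be far apart, and they may lie on the boundary or in the interior. We prove that, for every choice of $\Src$ and $\Rec$, a generic smooth metric is determined by these data among all compact manifolds. The same holds for every metric with ergodic billiard or geodesic flow. Both results follow from a uniqueness theorem that replaces the Hassell--Tao condition by a much weaker one: along some sequence of frequencies, the eigenfunctions that are exponentially small on the measurement set have density zero.
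\end{abstract}
\maketitle

\section{Introduction}

Throughout the paper $(M,g)$ is a smooth, compact and connected Riemannian manifold of dimension $n\ge2$, whose boundary may be empty. A \emph{measurement set} is a nonempty open subset $\Gamma$ of either $\p M$ or $M^\inter$. We write $\T_\Gamma u=\p_\nu u|_\Gamma$ in the first case, where $\nu$ is the inward unit normal, and $\T_\Gamma u=u|_\Gamma$ in the second.

Let $\Src$ and $\Rec$ be measurement sets and let $f\in C_0^\infty((0,\infty)\times\Src)$. If $\Src\subset\p M$, we let $u^f$ solve
\[
(\p_t^2-\Delta_g)u=0,\qquad u|_{(0,\infty)\times\p M}=f,\qquad u|_{t=0}=\p_tu|_{t=0}=0.
\]
If $\Src\subset M^\inter$, we use $f$ as the right-hand side of the equation and impose zero Dirichlet values. The data are given by the operator
\[
\Lambda_{\Src,\Rec}f=\T_\Rec u^f,\qquad f\in C_0^\infty((0,\infty)\times\Src).
\]
For boundary sets this is the restricted Dirichlet-to-Neumann operator, and for interior sets it is the source-to-solution operator. We ask whether it determines $(M,g)$ when $\bar\Src\cap\bar\Rec=\emptyset$.

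Consider two $n$-manifolds $(M_i,g_i)$ with measurement sets $\Src_i$ and $\Rec_i$, $i=1,2$. We say that \emph{their data agree} if there are diffeomorphisms $\Phi:\Src_1\to\Src_2$ and $\Psi:\Rec_1\to\Rec_2$, each between sets of the same kind, such that
\[
\Lambda_{\Src_1,\Rec_1}=\Psi^*\Lambda_{\Src_2,\Rec_2}\Phi_*.
\]
A diffeomorphism between boundary sets is required to have its Jacobian between two positive constants. This holds if it extends to a diffeomorphism of the closures, as is assumed in \cite{LO14}.

Lassas and Oksanen \cite{LO14} proved uniqueness for boundary sets when both manifolds satisfy the Hassell--Tao condition
\begin{equation}\label{HT}
\lambda\le C\norm{\p_\nu\phi}_{L^2(\Src)}^2
\end{equation}
for all normalized Dirichlet eigenfunctions, $-\Delta_g\phi=\lambda\phi$. On a general manifold, $\T_\Src\phi$ can be exponentially small in $\sqrt\lambda$. Our hypothesis only limits how often this happens. For $\tau,\e>0$, let $N_\Gamma(\tau,\e)$ be the largest size of an orthonormal family of Dirichlet eigenfunctions $\phi$ satisfying
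\[
\lambda\le\tau^2\quad\text{and}\quad\norm{\T_\Gamma\phi}_{L^2(\Gamma)}\le e^{-\e\tau}.
\]
Recall that the number of all eigenvalues below $\tau^2$ is of order $\tau^n$.

\begin{theorem}\label{thm_main}
Suppose that the data of $(M_1,g_1)$ and $(M_2,g_2)$ agree. Suppose also that there are $\Gamma\in\{\Src_1,\Rec_2\}$ and $\Gamma'\in\{\Src_2,\Rec_1\}$ such that
\begin{equation}\label{cond}
\liminf_{\tau\to\infty}\frac{N_\Gamma(\tau,\e)+N_{\Gamma'}(\tau,\e)}{\tau^n}=0\quad\text{for every }\e>0,
\end{equation}
where each count is made on the manifold containing the set. Then there is an isometry $F:M_1\to M_2$ with $F|_{\Src_1}=\Phi$ and $F|_{\Rec_1}=\Psi$.
\end{theorem}

Condition \eqref{HT} gives $N_\Src(\tau,\e)=0$ for large $\tau$. Hence the choice $(\Gamma,\Gamma')=(\Src_1,\Src_2)$ contains \cite[Theorem 1]{LO14}, whose finite time case is reduced to \eqref{HT} and infinite time in \cite[Section 3]{LO14}. The choice $(\Src_1,\Rec_1)$ assumes nothing about $M_2$. Our second theorem says that this choice is available for most metrics, however small the sets are.

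\begin{theorem}\label{thm_generic}
Let $\mathcal G$ be the space of all smooth metrics on $M$, or any conformal class of them, with the $C^\infty$ topology. There is a dense $G_\delta$ set $\mathcal G_0\subset\mathcal G$ such that \eqref{cond} holds for every $g\in\mathcal G_0$ and all measurement sets $\Gamma,\Gamma'$ of $M$. Consequently, for $g\in\mathcal G_0$ and arbitrary $\Src$ and $\Rec$, the operator $\Lambda_{\Src,\Rec}$ determines $(M,g)$ among all smooth compact connected Riemannian manifolds, in the sense of Theorem~\ref{thm_main}.
\end{theorem}

There is also a dynamical criterion. We say that $\Gamma$ \emph{controls $M$ almost everywhere} if Liouville-almost every billiard trajectory reaches $\Gamma$ after finitely many reflections, and meets $\p M$ only transversally up to and including that moment. No bound on the time is required.

\begin{corollary}\label{cor}
Theorem \ref{thm_main} remains true if \eqref{cond} is replaced by the assumption that $\Gamma$ and $\Gamma'$ control their manifolds almost everywhere. In particular, a manifold with ergodic billiard or geodesic flow is determined among all manifolds by $\Lambda_{\Src,\Rec}$, for arbitrary $\Src$ and $\Rec$.
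\end{corollary}

The corollary covers two-dimensional Sinai billiards and closed negatively curved manifolds of every dimension. Example \ref{ex} shows that Theorem \ref{thm_main} fails if the zero in \eqref{cond} is relaxed to a fixed positive upper bound, however small. All our results use measurements for all $t>0$, and we make no new claim about finite time.

\subsection{Previous results}

For $\Src=\Rec$, uniqueness follows from the boundary control method of Belishev \cite{Be} and Belishev and Kurylev \cite{BK}, combined with Tataru's unique continuation theorem \cite{Ta}. See \cite{KKL} for boundary sets and \cite{HLOS} for interior sets. Disjoint boundary sets whose closures meet were treated in \cite{LO10}, and separated sets in \cite{LO14}. Lower order terms were recovered under exact controllability in \cite{KKLO}. Spectral problems in which the normalization of the eigenfunctions is unknown were solved in \cite{FK,FKU} under geometric assumptions on the observation set.

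On closed manifolds, Lassas, Nursultanov, Oksanen and Ylinen \cite{LNOY} proved uniqueness when $\norm{\phi}_{L^2(\Src)}\ge c$ for all normalized eigenfunctions. This bound holds on Anosov surfaces by \cite{DJN}.

The closest result is that of Ylinen \cite{Yl}, also for closed manifolds. There the bound is relaxed to
\begin{equation}\label{ingham}
\norm{\phi}_{L^2(\Rec)}\ge c\,e^{-C\sqrt\lambda\,a(\sqrt\lambda)},\qquad\int_1^\infty\frac{a(s)}s\,ds<\infty,
\end{equation}
with $a$ positive and nonincreasing. Ylinen observes that bounds on both $\Src$ and $\Rec$ give uniqueness among all closed manifolds, and we borrow this formulation. The same paper constructs nonisometric closed manifolds with equal data, so some hypothesis is necessary.

The bound \eqref{ingham} implies $N_\Rec(\tau,\e)=0$ for large $\tau$. Theorem \ref{thm_main} removes the integral condition, permits $o(\tau^n)$ eigenfunctions to obey no bound at all, needs only a sequence of frequencies $\tau$, and includes the boundary problem. The second of these improvements gives Corollary \ref{cor}. The third makes \eqref{cond} a $G_\delta$ condition, which is used in Theorem \ref{thm_generic}. We know of no earlier uniqueness theorem for generic metrics with arbitrary disjoint sets. Qualitative generic properties of eigenfunctions go back to Uhlenbeck \cite{Uh}.

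\section{Outline of the arguments and notations}

The proof of Theorem \ref{thm_main} has three steps. In Section \ref{sec_match} we show that the eigenfunctions of the two manifolds agree on $\Src$ up to unknown factors $a_j$, and that most of these factors are subexponential. In Section \ref{sec_local} we show that domains of influence have the same volume in both manifolds. To do so we transfer a large space of waves from $M_1$ to $M_2$ and compare its dimension with Weyl's law, in the spirit of Landau's density argument \cite{La}. Each exceptional eigenfunction costs only one dimension. The use of such volumes as geometric data comes from Oksanen \cite{Ok}. They yield local isometries, which we continue to a global one in Section~\ref{sec_global}.

Theorem \ref{thm_generic} is proved in Section \ref{sec_generic}. We first perturb the metric so that the eigenvalues below $4\tau^2$ are well separated. A bounded number of much smaller perturbations then spreads most eigenfunctions to any prescribed ball.

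We write $P=-\Delta_g$ for the Dirichlet Laplacian, $\lambda_j=\omega_j^2$ for its eigenvalues in increasing order with multiplicity, and $\phi_j$ for a real orthonormal eigenbasis. Norms and inner products without a subscript are those of $L^2(M)$. We put $B(x,s)=\{d(\cdot,x)<s\}$ and $\bar B(x,s)=\{d(\cdot,x)\le s\}$. An index $i=1,2$ refers to $M_i$. We regard $M$ as a subset of a closed Riemannian $n$-manifold $\hat M$.

With a constant $c_n>0$ depending only on $n$, Weyl's law and its local form \cite[Section 17.5]{Ho} read
\begin{align}
\#\{j;\ \omega_j\le\tau\}&=(c_n\Vol(M)+o(1))\tau^n,\label{weyl}\\
\sum_{\omega_j\le\tau}\norm{\phi_j}^2_{L^2(K)}&=(c_n\Vol(K)+o(1))\tau^n,\quad K\subset M^\inter\text{ compact}.\label{locweyl}
\end{align}
Every $C^k$ norm of $\phi_j$ grows at most polynomially in $\omega_j$.

For $f\in C_0^\infty(M^\inter)$, the eigenfunction expansions of $f$ and $(P+1)^{-1}f$ converge in $C^\infty(M)$. The latter functions are dense in $W^{2,p}\cap W_0^{1,p}$, which embeds in $C^1(M)$ for $p>n$. Hence the $\phi_j$ separate the points of $M^\inter$, and the $\p_\nu\phi_j$ separate the points of $\p M$.

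\section{Geometric control and matching of the eigenfunctions}\label{sec_match}

\subsection{Almost everywhere control and the spectral condition}

\begin{lemma}\label{lem_ae}
If $\Gamma$ controls $M$ almost everywhere, then $N_\Gamma(\tau,\e)=o(\tau^n)$ for every $\e>0$.
\end{lemma}
\begin{proof}
The initial data of the trajectories that reach $\Gamma$ in the required way form an open set $\mathcal O\subset S^*M^\inter$ of full measure. Let $a\in C_0^\infty(\mathcal O)$ satisfy $0\le a\le1$, and let $\bar a$ be its Liouville average. Let $Z$ be a self-adjoint pseudodifferential operator of order zero with principal symbol $a$ and with kernel compactly supported in the interior. Denote the left side of \eqref{weyl} by $J$. We use two standard facts \cite{GL,ZZ}.
\begin{itemize}
\item[(i)] $\sum_{\omega_j\le\tau}(Z\phi_j,\phi_j)=(\bar a+o(1))J$.
\item[(ii)] A defect measure of a sequence of normalized eigenfunctions is invariant along geodesics and through transversal reflections. If $\T_\Gamma\phi\to0$ in $L^2(\Gamma)$ along the sequence, the measure vanishes near the rays that meet $\Gamma$, transversally in the case $\Gamma\subset\p M$.
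\end{itemize}
A measure as in the second part of (ii) vanishes on $\mathcal O$. Thus $(Z\phi,\phi)=o(1)$ as $\tau\to\infty$, uniformly over the eigenfunctions with $\lambda\ge\tau$ that are counted by $N_\Gamma(\tau,\e)$. All normalized eigenfunctions with $\lambda\ge\tau$ satisfy $(Z\phi,\phi)\le1+o(1)$, since $a\le1$.

Complete a maximal family to an eigenbasis. The sum in (i) does not depend on the basis, so $\bar aJ\le J-N_\Gamma(\tau,\e)+o(J)$. Finally, let $\bar a\to1$.
\end{proof}

If the flow is ergodic, every measurement set controls $M$ almost everywhere. Thus Corollary \ref{cor} follows from Lemma \ref{lem_ae} and Theorem~\ref{thm_main}.

Warped products are the usual source of counterexamples for disjoint data \cite{DKN,Yl}. The following simple one shows how little room there is in \eqref{cond}.

\begin{example}\label{ex}
Let $0<\delta<1$ and $M=[0,1]\times(\R/2\pi\mathbb Z)$, and put $\Src=\{x=0\}$ and $\Rec=\{x=1\}$. Choose a smooth $\rho:[0,1]\to[1,1+\delta]$ that equals $1$ near the ends and is not symmetric about $1/2$. Set
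\[
g_1=\rho(x)(dx^2+d\theta^2),\qquad g_2=\rho(1-x)(dx^2+d\theta^2).
\]
The data agree, with $\Phi$ and $\Psi$ the identity maps, but no isometry fixes $\Src$. For both metrics and every $\e>0$ we have $N_\Src(\tau,\e)+N_\Rec(\tau,\e)\le C\sqrt\delta\,\tau^2$ for large $\tau$, where $C$ is an absolute constant.
\end{example}
\begin{proof}
After a Laplace transform in $t$, the operator $\Lambda_{\Src,\Rec}$ multiplies $e^{ik\theta}$ by $1/y(1)$, where $y''=(k^2+s^2\rho)y$, $y(0)=0$ and $y'(0)=1$. Constancy of the Wronskian shows that $y(1)$ does not change when $\rho$ is reflected. An isometry fixing $\Src$ would preserve the length of the circle at each distance from $\Src$, and these lengths determine $\rho$.

There is an eigenbasis of the form $u(x)\cos k\theta$, $u(x)\sin k\theta$, where $-u''=(\lambda\rho-k^2)u$. If $k^2\le(1-\delta)\lambda$, then $E=(u')^2+(\lambda\rho-k^2)u^2$ satisfies $|E'|\le\delta^{-1}|\rho'|E$. Hence these modes satisfy \eqref{HT} at both ends.

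The $l$th eigenvalue with a given $k$ satisfies $(1+\delta)\lambda\ge\pi^2l^2+k^2$. So the remaining modes with $\lambda\le\tau^2$ have $\pi^2l^2\le2\delta\tau^2$ and $k^2\le2\tau^2$, and there are at most $C\sqrt\delta\,\tau^2$ of them. Within an eigenspace the modes have orthogonal traces, and the claim follows by the min-max principle.
\end{proof}

The two metrics in the example are related by a reflection, which exchanges $\Src$ and $\Rec$. For nonisometric examples we refer to \cite{Yl}.

\subsection{Matching the eigenfunctions}

Until the end of Section \ref{sec_global} we assume the hypotheses of Theorem \ref{thm_main}. We identify $\Src_1=\Src_2=\Src$ and $\Rec_1=\Rec_2=\Rec$ by means of $\Phi$ and $\Psi$. The Riemannian measures on $\Src$ are related by $dS_1=m\,dS_2$, where $m$ is smooth and positive. Versions of the next lemma appear in \cite{LO10,LO14,Yl}.

\begin{lemma}\label{lem_match}
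The two manifolds have the same eigenvalues with multiplicity. There are orthonormal eigenbases $\phi_j^1,\phi_j^2$ and numbers $a_j>0$ such that
\begin{equation}\label{match}
a_j\T_\Src\phi_j^2=m\,\T_\Src\phi_j^1,\qquad\T_\Rec\phi_j^2=a_j\T_\Rec\phi_j^1.
\end{equation}
If $\Src$ is an interior set, then $g_1=g_2$ and $m=1$ on $\Src$. If $\Rec$ is an interior set, then $g_1=g_2$ on $\Rec$.
\end{lemma}
\begin{proof}
Let $E_\lambda^i=\ker(P_i-\lambda)$, and define $Z^i_\lambda:C_0^\infty(\Src)\to E_\lambda^i$ by
\[
Z^i_\lambda b=\sum_{\lambda_j^i=\lambda}\Big(\int_\Src b\,\T_\Src\phi^i_j\,dS_i\Big)\phi_j^i.
\]
By elliptic unique continuation, $Z_\lambda^i$ is onto and $\T_\Rec$ is injective on $E_\lambda^i$. For $f=h(t)b(y)$ and $t$ beyond the support of $h$, Green's formula gives
\[
\Lambda_{\Src_i,\Rec_i}f(t)=\sum_\lambda\Big(\int\frac{\sin(\sqrt\lambda(t-s))}{\sqrt\lambda}h(s)\,ds\Big)\T_\Rec Z_\lambda^ib.
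\]
Apart from an affine term for $\lambda=0$, this is an absolutely convergent trigonometric series in $t$. Its coefficients are unique, so $\T_\Rec Z^1_\lambda=\T_\Rec Z^2_\lambda$ for all $\lambda$.

It follows that there is an isomorphism $U_\lambda:E_\lambda^2\to E_\lambda^1$ with $\T_\Rec U_\lambda=\T_\Rec$ and $U_\lambda Z_\lambda^2=Z_\lambda^1$. The singular value decomposition gives orthonormal bases with $U_\lambda\phi_j^2=a_j\phi_j^1$, and \eqref{match} follows.

If $\Src$ is an interior set, then $P_2(mu)=mP_1u$ on $\Src$ for $u=\phi_j^1$, and therefore for all $u\in C_0^\infty(\Src)$. The principal symbols give $g_1=g_2$ on $\Src$, whence $m=1$. The argument for $\Rec$ is the same.
\end{proof}

We call $j$ \emph{$(\tau,\e)$-exceptional} if $\omega_j\le\tau$ and $|\log a_j|>\e\tau$.

\begin{lemma}\label{lem_exc}
For every $\e>0$ there is a sequence $\tau\to\infty$ along which the number of $(\tau,\e)$-exceptional indices is $o(\tau^n)$.
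\end{lemma}
\begin{proof}
The two measures on $\Src$ are comparable, and so are those on $\Rec$. Let $\tau$ be large and $\omega_j\le\tau$. If $a_j>e^{\e\tau}$, then \eqref{match} and the polynomial upper bounds show that $\T_\Src\phi_j^2$ and $\T_\Rec\phi_j^1$ have norm at most $e^{-\e\tau/2}$. If $a_j<e^{-\e\tau}$, the same holds for $\T_\Src\phi_j^1$ and $\T_\Rec\phi_j^2$. So there are at most $N_\Gamma(\tau,\e/2)+N_{\Gamma'}(\tau,\e/2)$ exceptional indices.
\end{proof}

This is the only use of \eqref{cond}, and from now on $\Gamma$ denotes a general measurement set.

\section{Local reconstruction of the manifold}\label{sec_local}

A \emph{matched set} is a pair of measurement sets of the same kind, one in each manifold, which are identified by a diffeomorphism and both denoted by $\Gamma$, and on which
\begin{equation}\label{matched}
a_j\T_\Gamma\phi_j^2=m\,\T_\Gamma\phi_j^1,\qquad j=1,2,\dots,
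\end{equation}
for some smooth positive $m$. The set $\Src$ is matched. Both this notion and Lemma \ref{lem_exc} are preserved if we exchange the manifolds and replace $a_j$ by $1/a_j$.

\subsection{From matched eigenfunctions to volumes of domains of influence}

We use the following special case of a theorem of Laurent and L\'eautaud \cite[Theorem 1.10 and Remark 1.9 of the arXiv version]{LL}.

Let $\Box=\p_t^2-\Delta_g$, where $g$ is a smooth metric in the variables $(y,r)\in\R^{n-1}\times\R$. Let $D$ be a bounded smooth domain in the variables $(t,y)$. Let $G$ be a smooth function that is positive in $D$ and negative outside $\bar D$. Suppose that the graphs $r=\vartheta G$ over $\bar D$ are noncharacteristic for all $\vartheta$ in a neighborhood of $[0,1]$. Let $V$ be a neighborhood of $\{0\le r\le G\}$, and let $V_0\subset V$ be a neighborhood of $\bar D\times\{0\}$. Then there are a neighborhood $U$ of $\{0\le r\le G\}$ and constants $C,\kappa,\mu_0>0$ such that
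\begin{equation}\label{LL}
\norm{w}_{L^2(U)}\le Ce^{\kappa\mu}\big(\norm{w}_{H^1(V_0)}+\norm{\Box w}_{L^2(V)}\big)+\frac C\mu\norm{w}_{H^1(V)}
\end{equation}
for all $\mu\ge\mu_0$ and $w\in C_0^\infty(\R^{n+1})$. By density, $w\in H^2$ is enough.

\begin{lemma}\label{lem_uc}
Let $\Gamma$ be a measurement set of $M$, and let $x\in M^\inter$ satisfy $d(x,\Gamma)<s$. There are a neighborhood $U$ of $(0,x)$ and constants $C,\kappa,\mu_0>0$ such that
\[
\norm{w}_{L^2(U)}\le Ce^{\kappa\mu}\norm{\T_\Gamma w}_{H^2((-s,s)\times\Gamma)}+\frac C\mu\norm{w}_{H^1((-s,s)\times M)}
\]
for all $\mu\ge\mu_0$ and all smooth solutions of $\Box w=0$ on $\R\times M$ that vanish on $\R\times\p M$.
\end{lemma}
\begin{proof}
We use the foliation from the treatment of waves in \cite{LL}. Choose a smooth embedded unit speed path in $\hat M$ that has length $\ell<s$ and ends at $x$. If $\Gamma$ is an interior set, the path starts in $\Gamma$ and stays in $M^\inter$. If $\Gamma\subset\p M$, it starts just outside $M$, enters $M$ along a normal geodesic at a point of $\Gamma$, and then stays in $M^\inter$.

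In the second case we extend $w$ across $\Gamma$ as $\p_\nu w$ times the signed distance to $\p M$. The extension is $C^1$ and piecewise smooth. Near the path, its $H^2$ norm outside $M$ is bounded by the $H^2$ norm of $\T_\Gamma w$.

Take coordinates $(y,r)$ in which the path is $r\mapsto(0,r)$, $0\le r\le\ell$, and fix $s'\in(\ell,s)$. Let $\psi$ be smooth on $[0,\infty)$, equal to $1$ near $0$, positive on $[0,1)$ and negative on $(1,\infty)$, with $\sup|\psi'|<s'/\ell$. For small $b>0$ put
\[
G(t,y)=\ell\,\psi\Big(\sqrt{(t/s')^2+|y|^2/b^2}\Big).
\]
Then $\sup|\p_tG|$ is bounded by a number less than $1$ that does not depend on $b$. The covector $dr-\vartheta\,d_yG$ takes the value $1$ on $\p_r$, so its length is at least $|\p_r|_g^{-1}=1-O(b)$. Hence the graphs are noncharacteristic when $b$ is small. Since $G(0,0)=\ell$, the claim follows from \eqref{LL} with small $V$ and $V_0$.
\end{proof}

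\begin{proposition}\label{prop_vol}
Let $\Gamma$ be a matched set, let $z_1,\dots,z_L\in\Gamma$, and let $t_1,\dots,t_L>0$. Then the sets $X_i=\bigcup_lB_i(z_l,t_l)$, $i=1,2$, have the same volume.
\end{proposition}
\begin{proof}
By symmetry it is enough to prove $\Vol(K)\le\Vol(X_1)$ for every compact $K\subset X_2\cap M_2^\inter$. Choose $0<\delta<\min t_l/3$ with $K\subset\bigcup_lB_2(z_l,t_l-3\delta)$. Let $\Gamma_l$ be a relatively compact neighborhood of $z_l$ in $\Gamma$ contained in $B_1(z_l,\delta)$. Put
\[
\Sigma_l=\{|t|<t_l-3\delta\}\times\Gamma_l,\qquad\Omega=M_1^\inter\setminus\bigcup_l\bar B_1(z_l,t_l-\delta).
\]
For a finite combination $v$ of the $\phi_j^2$, let $w=\cos(t\sqrt{P_2})v$ and
\[
Q(v)=\frac1T\int_{-T}^T\norm{w(t)}_{L^2(K)}^2\,dt.
\]
By Lemma \ref{lem_uc} and compactness, we can fix $T>0$ so that
\begin{equation}\label{Q}
Q(v)^{1/2}\le Ce^{\kappa\mu}\sum_l\norm{\T_\Gamma w}_{H^2(\Sigma_l)}+\frac C\mu\norm{v}_{H^1},\qquad\mu\ge\mu_0.
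\end{equation}

\emph{Step 1: a space of waves on $M_1$.} Let $q(x)=(\sin x)/x$. This function is positive and strictly decreasing on $[0,1]$, and $|q(x)|\le q(a)$ whenever $0\le a\le1$ and $x\ge a$. Put $c_0=\delta\log(q(1/2)/q(1))$. Fix $0<\beta_0<\beta_1<\beta<1/2$, and then $\e>0$ with
\begin{equation}\label{eps}
2\e<\min\big\{c_0,\ \delta\log(q(\beta_1)/q(\beta))\big\}.
\end{equation}
Let $\tau\to\infty$ along the sequence given by Lemma \ref{lem_exc}.

Weyl's law for smooth subdomains of $\Omega$ gives a subspace $W\subset H_0^1(\Omega)$ such that
\begin{equation}\label{W}
\dim W\ge(c_n\Vol(\Omega)\beta_0^n-o(1))\tau^n,\qquad\norm{dh}\le\beta_0\tau\norm h\ \text{ for }h\in W.
\end{equation}
We impose in addition that $h_j:=(h,\phi_j^1)=0$ for all exceptional $j$. These are $o(\tau^n)$ linear conditions, so \eqref{W} remains true.

Let $k=\lfloor\delta\tau\rfloor$ and $\chi(\omega)=q(\omega/\tau)^k$. This cutoff of Ehrenpreis type is the Fourier transform of an even probability measure supported in $[-\delta,\delta]$. The distance from $\Omega$ to $\Gamma_l$ is at least $t_l-2\delta$. Finite speed of propagation therefore gives, for $h\in W$,
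\begin{equation}\label{vanish}
\sum_j\chi(\omega_j)h_j\cos(\omega_jt)\,\T_\Gamma\phi_j^1=0\quad\text{on each }\Sigma_l.
\end{equation}

\emph{Step 2: transfer to $M_2$.} For $h\in W$ define
\[
v=\sum_{\omega_j\le\tau}a_j\chi(\omega_j)h_j\phi_j^2=v'+v'',
\]
where $v'$ consists of the terms with $\omega_j\le\beta\tau$. By \eqref{W}, the sum of $h_j^2$ over $\omega_j>\beta_1\tau$ is at most $(\beta_0/\beta_1)^2\norm h^2$. As $v$ has no exceptional terms,
\begin{equation}\label{sizes}
\norm{v'}\ge ce^{-\e\tau}q(\beta_1)^k\norm h,\qquad\norm{v''}_{H^1}\le2\tau e^{\e\tau}q(\beta)^k\norm h.
\end{equation}
In particular, $h\mapsto v'$ is injective, and $\norm{v''}_{H^1}=o(1)\norm{v'}$ by \eqref{eps}.

By \eqref{matched} and \eqref{vanish}, on $\Sigma_l$ we have
\[
\T_\Gamma w=-m\sum_{\omega_j>\tau}\chi(\omega_j)h_j\cos(\omega_jt)\,\T_\Gamma\phi_j^1.
\]
For $\omega\ge\tau$ and $0\le p\le k$ it holds that $|\chi(\omega)|\le q(1)^{k-p}(\tau/\omega)^p$. A large fixed $p$ and the polynomial bounds for the eigenfunctions give
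\[
\norm{\T_\Gamma w}_{H^2(\Sigma_l)}\le\tau^Cq(1)^k\norm h\le C\tau^Ce^{(\e-c_0)\tau}\norm{v'}.
\]
Now take $\mu=c_0\tau/(2\kappa)$ in \eqref{Q}. The first term on the right is $o(1)\norm{v'}$. Moreover, $\norm{v'}_{H^1}\le(1+\beta\tau)\norm{v'}$ and $Q(v'')\le2\norm{v''}^2$. Hence, for large $\tau$,
\begin{equation}\label{small}
Q(v')\le C_1\beta^2\norm{v'}^2\quad\text{for all }h\in W,
\end{equation}
where $C_1$ does not depend on $\beta_0$, $\beta_1$, $\beta$ or $\e$.

\emph{Step 3: counting.} Let $E$ be the span of the $\phi_j^2$ with $\omega_j\le\beta\tau$. The manifolds are isospectral, so $\dim E=(c_n\Vol(M_1)\beta^n+o(1))\tau^n$. The numbers $b_j=T^{-1}\int_{-T}^T\cos^2(\omega_jt)\,dt$ tend to $1$. Thus \eqref{locweyl} gives
\[
\Tr Q|_E=\sum_{\omega_j\le\beta\tau}b_j\norm{\phi_j^2}_{L^2(K)}^2=(c_n\Vol(K)\beta^n+o(1))\tau^n.
\]
On the other hand, $Q(v)\le\norm v^2+\sum_j|b_j-1|(v,\phi_j^2)^2$, and the last form has trace $o(\tau^n)$ on $E$. We compute the trace using \eqref{small} on the space of all $v'$, and this bound on its orthogonal complement. The result is
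\[
\Tr Q|_E\le C_1\beta^2\dim E+\dim E-\dim W+o(\tau^n).
\]
Therefore
\[
\Vol(K)\le(1+C_1\beta^2)\Vol(M_1)-(\beta_0/\beta)^n\Vol(\Omega).
\]
Letting first $\beta_0\to\beta$ and then $\beta\to0$, we obtain $\Vol(K)\le\Vol(M_1\setminus\Omega)\le\Vol(X_1)$.
\end{proof}

\subsection{From volumes to relations between balls}

\begin{lemma}\label{lem_incl}
Let $\Gamma$ be a matched set, $y\in\Gamma$ and $s>0$. Let $(z_l,t_l)$ be any family in $\Gamma\times(0,\infty)$. Then the inclusion $\bar B_i(y,s)\subset\bigcup_lB_i(z_l,t_l)$ holds for $i=1$ if and only if it holds for $i=2$.
\end{lemma}
\begin{proof}
Suppose that it holds for $i=1$. By compactness there are a finite subfamily and $\delta>0$ with $B_1(y,s+\delta)\subset\bigcup_lB_1(z_l,t_l-\delta)$. Adding $B_1(y,s+\delta)$ to this union does not change its volume, and by Proposition \ref{prop_vol} the same is true in $M_2$. So the open set $B_2(y,s+\delta)\setminus\bigcup_l\bar B_2(z_l,t_l-\delta)$ has measure zero and is empty. The converse is symmetric.
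\end{proof}

\subsection{From relations between balls to local isometries}

We now isolate a point as a difference of balls, and then read off the metric from distance functions. These geometric ideas are taken from \cite{KKL,LO14,HLOS}. A \emph{matching isometry} is a Riemannian isometry $F$ between open subsets of $M_1^\inter$ and $M_2^\inter$ such that
\begin{equation}\label{miso}
a_j\,\phi_j^2\circ F=\phi_j^1,\qquad j=1,2,\dots.
\end{equation}
Its domain and range form a matched set. Let $\rho_0>0$ be smaller than the injectivity radii of $\hat M_1$ and $\hat M_2$.

\begin{lemma}\label{lem_ext}
Let $F$ be a matching isometry defined near $p_1$, and put $p_2=F(p_1)$. Suppose that $3\rho<\rho_0$ and $3\rho<d_i(p_i,\p M_i)$ for $i=1,2$. Then the germ of $F$ at $p_1$ extends to a matching isometry on $B_1(p_1,\rho)$.
\end{lemma}
\begin{proof}
The map $\exp_{p_2}\circ\,dF\circ\exp_{p_1}^{-1}$ is a diffeomorphism of $B_1(p_1,\rho)$ onto $B_2(p_2,\rho)$. It agrees with $F$ on a small ball $\Gamma$ about $p_1$, and we denote it again by $F$.

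Let $x=\exp_{p_1}(s\xi)$, where $|\xi|=1$ and $0<s<\rho$. Choose $s'\in(0,s)$ with $y=\exp_{p_1}(s'\xi)\in\Gamma$. Then
\[
\bar B_1(y,s-s')\setminus B_1(p_1,s)=\{x\},
\]
because any point of this set is the end of a shortest path of length $s$ from $p_1$ through $y$. Hence, for $z\in\Gamma$, the inequality $d_1(x,z)<t$ is equivalent to
\[
\bar B_1(y,s-s')\subset B_1(p_1,s)\cup B_1(z,t).
\]
The same holds in $M_2$. Lemma \ref{lem_incl} gives $d_1(x,z)=d_2(F(x),F(z))$.

We differentiate this identity in $x$, for $z$ close to $p_1$. The covectors $d_xd_1(x,z)$ have unit length for both $g_1$ and $F^*g_2$, and they fill an open subset of the unit cosphere at $x$. Two quadratic forms that agree on an open cone are equal, so $g_1=F^*g_2$. Now \eqref{miso} extends from $\Gamma$ by elliptic unique continuation.
\end{proof}

If $\Src$ is an interior set, then $\Phi$ is a matching isometry by Lemma~\ref{lem_match}. The next lemma provides a starting point in the other case. We denote by $\gamma_i(\cdot;y)$ the inward normal geodesic from $y\in\p M_i$.

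\begin{lemma}\label{lem_start}
Let $\Src$ be a boundary set. For small $\rho>0$, the map $F(\gamma_1(s;y))=\gamma_2(s;y)$, where $0<s<\rho$ and $y\in\Src$, is a matching isometry.
\end{lemma}
\begin{proof}
Take $\rho<\rho_0$ so that both manifolds have boundary normal coordinates up to depth $\rho$. For $x=\gamma_i(s;y)$ we claim that
\[
\bar B_i(y,s)\setminus\bigcup_{z\in\Src}B_i(z,s)=\{x\}.
\]
The point $x$ belongs to the left side since $d_i(x,\p M_i)=s$. Conversely, let $x'$ belong to it, and let $\gamma$ be a unit speed shortest path from $y$ to $x'$. It has length $s$, and $d_i(\gamma(s'),\Src)=s'$ for all $s'\le s$. As $\Src$ is open, $d_i(\gamma(s'),\p M_i)=s'$ for small $s'$. So $\gamma$ starts as the normal geodesic and follows it while it remains in the interior. This gives $x'=x$.

As before, Lemma \ref{lem_incl} yields $d_1(x,z)=d_2(F(x),z)$ for $z\in\Src$. The normal geodesic is transversal to the boundary. Therefore, for $(x',z)$ close to $(x,y)$ with $z\in\Src$, the shortest geodesic of $\hat M_i$ between these points stays in $M_i$, and $d_i(x',z)$ is smooth. By transversality again, the directions at $x$ of the geodesics to such $z$ fill an open subset of the unit sphere. We conclude as in Lemma \ref{lem_ext} that $g_1=F^*g_2$.

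By continuity this holds up to $s=0$, so $m=1$. By \eqref{match}, the functions $a_j\phi_j^2\circ F$ and $\phi_j^1$ have the same Cauchy data on $\Src$. They solve the same elliptic equation, and \eqref{miso} follows.
\end{proof}

\section{Global reconstruction of the manifold}\label{sec_global}

Eigenfunctions separate interior points. So any two matching isometries agree where both are defined, and their union is injective. It is a matching isometry $F$ on an open set $U\subset M_1^\inter$, and $U$ is nonempty by Lemmas \ref{lem_match} and \ref{lem_start}.

Let $p^l\in U$ converge to $p\in M_1^\inter$. Along a subsequence, $F(p^l)\to p'\in M_2$. The first eigenfunction has no interior zeros, so $a_1\phi_1^2(p')=\phi_1^1(p)\ne0$ and $p'\in M_2^\inter$. Thus Lemma \ref{lem_ext} applies at $p^l$ with a radius independent of $l$, and $p\in U$. Since $M_1^\inter$ is connected, $U=M_1^\inter$. Exchanging the manifolds shows that $F$ is onto $M_2^\inter$.

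The map $F$ extends to an isometry of the metric completions $M_1$ and $M_2$. The extension preserves the distance to the boundary and the normal geodesics. In boundary normal coordinates it thus has the form $(s,y)\mapsto(s,F_0(y))$, and it is smooth up to the boundary. By construction, $F|_{\Src_1}=\Phi$.

Taking $L^2$ norms in \eqref{miso} gives $a_j=1$. Let $y\in\Rec_1$. By \eqref{match} and \eqref{miso}, every $\phi_j^2$, or its normal derivative in the boundary case, has the same value at $\Psi(y)$ and at $F(y)$. Hence $F(y)=\Psi(y)$. The proof of Theorem \ref{thm_main} is complete.

\section{Generic metrics}\label{sec_generic}

The main work in proving Theorem \ref{thm_generic} is the following approximation result.

\begin{proposition}\label{prop_dense}
Let $g_0$ be a smooth metric, let $B$ and $B'$ be open balls in $M^\inter$, and let $k\ge3$ and $0<\delta<1$. For every large $\tau$ there is $\sigma\in C^\infty(M)$ with $\norm\sigma_{C^k}\le1/\tau$ such that $e^{2\sigma}g_0$ has the following property. For all but $C_0\delta\tau^n$ of the indices with $\omega_j\le\tau$, the eigenvalue $\lambda_j$ is simple and
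\[
\norm{\phi_j}_{L^2(B)}\ge e^{-\tau^{4/5}},\qquad\norm{\phi_j}_{L^2(B')}\ge e^{-\tau^{4/5}}.
\]
The constant $C_0$ depends only on $(M,g_0)$.
\end{proposition}

In its proof $\tau$ is large, and every metric has the form $g=e^{2\sigma}g_0$ with $\sigma$ smooth and $\norm\sigma_{C^k}\le1$. Distances and $C^k$ norms refer to $g_0$. The operator $P$, its eigenfunctions and the inner products refer to the current metric $g$. Constants $C$ may change from line to line, and they do not depend on $\tau$, $g$ or $j$. At most $C\tau^n$ eigenvalues lie below $10\tau^2$, and elliptic regularity gives $\norm{\phi_j}_{C^k}\le\tau^C$ for them.

Put $\alpha=(n-2)/2$. A function $\phi$ is an eigenfunction of $e^{2\sigma}g$ exactly when $u=e^{\alpha\sigma}\phi$ solves the Dirichlet problem
\begin{equation}\label{conf}
(P+q_\sigma)u=\lambda e^{2\sigma}u,\qquad q_\sigma=\alpha\Delta_g\sigma+\alpha^2|d\sigma|_g^2.
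\end{equation}
To first order, the conformal factor acts as the potential $-L_\lambda\sigma$, where
\[
L_\lambda=2\lambda-\alpha\Delta_g.
\]
For $1\le\lambda\le10\tau^2$, this operator has a right inverse on $C^\infty(M)$ satisfying
\begin{equation}\label{Linv}
\norm{L_\lambda^{-1}V}_{C^k}\le\tau^C\norm V_{C^k}.
\end{equation}
If $n=2$ we divide by $2\lambda$. If $n\ge3$ we solve the Dirichlet problem and use the maximum principle and Schauder estimates. Thus every potential can be produced to first order.

\subsection{Separating the eigenvalues}

The next lemma is a form of Minami's estimate \cite{Mi}. Its proof follows Combes, Germinet and Klein \cite{CGK}.

\begin{lemma}\label{lem_minami}
Let $H'$ be a symmetric matrix on $\R^d$. Let $e_1,\dots,e_N\in\R^d$ satisfy $D^{-1}\le\sum_ie_i\otimes e_i\le D$ for some $D\ge1$. Let $\theta_1,\dots,\theta_N$ be independent and uniform on $[0,1]$. For $0<\kappa\le1$, the probability that $H=H'+\sum_i\theta_ie_i\otimes e_i$ has two eigenvalues within distance $\kappa$, counted with multiplicity, is at most $4dD^3N^2\kappa$.
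\end{lemma}
\begin{proof}
Let $\mu_l$ be the ordered eigenvalues of $H$, and let $n_I$ be the number of them in an interval $I$. Then $n_I\le D\sum_i(1_I(H)e_i,e_i)$. When only $\theta_i$ varies, we have $(1_I(H)e_i,e_i)=\sum_l1_I(\mu_l)\p_{\theta_i}\mu_l$ almost everywhere. The $\mu_l$ are nondecreasing, and by interlacing their ranges have disjoint interiors. Hence
\[
\int_0^1(1_I(H)e_i,e_i)\,d\theta_i\le|I|,\qquad\mathbb E\,n_I\le DN|I|.
\]
Let $n_I^{(i)}$ be the count obtained when $\theta_i$ is replaced by an independent copy. Interlacing gives $n_I-1\le n_I^{(i)}$, so
\[
\mathbb E\,n_I(n_I-1)\le D\sum_i\mathbb E\big[(1_I(H)e_i,e_i)\,n_I^{(i)}\big]\le(DN|I|)^2.
\]
The spectrum of $H$ lies in $d$ fixed intervals of length $D$. So there is a fixed family of at most $2dD/\kappa$ intervals of length $2\kappa$ such that any two eigenvalues within distance $\kappa$ lie in one of them. For each of these intervals, $n_I\ge2$ has probability at most $2(DN\kappa)^2$.
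\end{proof}

It will be essential that the gaps in the next lemma are much larger than the square of the size of the perturbation.

\begin{lemma}\label{lem_gap}
Let $A$ be a sufficiently large constant. For large $\tau$ there is $\sigma$ with $\norm\sigma_{C^k}\le\tau^{-A}$ such that each eigenvalue of $e^{2\sigma}g_0$ in $[3,4\tau^2]$ is simple and has distance at least $\tau^{-3A/2}$ from the rest of the spectrum.
\end{lemma}
\begin{proof}
We take $g=g_0$ and look for $\sigma=t\sigma_1$, where $t\le\tau^{-A}$. The constants in this proof do not depend on $t$ or $A$. Split the spectrum of $P$ into clusters at the gaps longer than $t^{1/2}$, and consider the clusters $c$ that meet $[2,5\tau^2]$. Each has diameter at most $C\tau^nt^{1/2}$. Let $\mu_c$ be a point of $c$, let $E_c$ be its spectral subspace, and let $\Pi_c$ be the orthogonal projection onto $E_c$.

A function $\psi\in E_c$ satisfies $\norm\psi_{C^1}\le\tau^C\norm\psi$ and $\norm\psi\le C\norm\psi_{L^\infty}$. Hence a sufficiently fine net $x_1,\dots,x_N$ in $M$ gives
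\[
D^{-1}\norm\psi^2\le\sum_i\psi(x_i)^2\le D\norm\psi^2,\qquad N,D\le\tau^C,
\]
for all $c$. Fix $\kappa=\tau^{-C}$ so that $4D^3N^2\kappa\sum_c\dim E_c<1$.

Let $V_i\ge0$ be a smooth bump of integral one supported in $B(x_i,\varrho)$. If $e_{c,i}\in E_c$ represents evaluation at $x_i$, then $\Pi_cV_i\Pi_c=e_{c,i}\otimes e_{c,i}+O(\tau^C\varrho)$. Fix $\varrho$ as a negative power of $\tau$ so that the sum over $i$ of these errors is at most $\kappa/8$. We may take $\norm{V_i}_{C^k}\le\tau^C$. With $\theta_{c,i}$ independent and uniform on $[0,1]$, set
\[
\sigma_1=-\sum_cL_{\mu_c}^{-1}\sum_i\theta_{c,i}V_i.
\]
By \eqref{Linv}, $\norm{\sigma_1}_{C^k}\le\tau^{C_2}$ for some $C_2$. We choose $t=\tau^{-A-C_2}$.

By \eqref{conf}, the new eigenvalues are those of the self-adjoint operator
\[
P_\sigma=e^{-\sigma}(P+q_\sigma)e^{-\sigma}=P+tP'+O_{H^2\to L^2}(\tau^Ct^2),
\]
where $P'=\alpha(\Delta_g\sigma_1)-\sigma_1P-P\sigma_1$. Let $H_c$ be the compression of $P+tP'$ to $E_c$. We have $\Pi_cP'\Pi_c=-\Pi_c(L_{\mu_c}\sigma_1)\Pi_c+O(\tau^Ct^{1/2})$. So, for large $A$,
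\[
\Big\lVert t^{-1}H_c-H_c'-\sum_i\theta_{c,i}\,e_{c,i}\otimes e_{c,i}\Big\rVert\le\kappa/4,
\]
where the symmetric matrix $H_c'$ depends only on the variables of the other clusters. We apply Lemma \ref{lem_minami} conditionally on those variables and sum over $c$. It follows that the $\theta_{c,i}$ can be chosen so that the eigenvalues of each $H_c$ are $t\kappa/2$-separated.

Let $\psi$ be a unit eigenvector of $H_c$ with eigenvalue $\mu$. Then $\mu$ is within $\tau^Ct$ of $c$, so its distance from the rest of the spectrum of $P$ is at least $t^{1/2}/2$. The function
\[
\psi'=\psi-t(P-\mu)^{-1}(1-\Pi_c)P'\psi
\]
satisfies $\norm{\psi'-\psi}_{H^2}\le\tau^Ct^{1/2}$ and $\norm{(P_\sigma-\mu)\psi'}\le\tau^Ct^{3/2}$. Hence $P_\sigma$ has an eigenvalue within $\tau^Ct^{3/2}$ of $\mu$.

For large $A$ this produces $\dim E_c$ eigenvalues near $c$ that are $t\kappa/4$-separated. By the min-max principle, each eigenvalue has changed by a factor $1+O(\tau^Ct)$. So there are no further eigenvalues within $t^{1/2}/2$ of $c$, and every eigenvalue in $[3,4\tau^2]$ arises in this way. Finally, $t\kappa/4\ge\tau^{-3A/2}$ when $A$ is large.
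\end{proof}

\subsection{Propagating lower bounds along geodesics}

Fix $A\ge2n+10$ as in Lemma \ref{lem_gap}, and let $g_*$ be the resulting metric. Constants may now depend on $A$ and $\delta$. We put
\[
r=\tau^{-1/4},\qquad\eta_b=\exp\big(-\tau^{3/4}(\log\tau)^b\big),\quad b=0,1,2,\dots.
\]
For fixed $b$ and $C$ we have $\tau^{-C}\eta_b^C\ge\eta_{b+1}\ge e^{-\tau^{4/5}}$ when $\tau$ is large.

Let $\mathcal J$ be the set of indices with $\delta\tau\le\omega_j(g_*)\le2\tau$. We call $g=e^{2\sigma}g_*$ \emph{admissible} if $\norm\sigma_{C^k}\le\eta_0$. For admissible $g$ and $j\in\mathcal J$, the eigenvalue $\lambda_j$ is simple, with gap at least $\tau^{-3A/2}/2$. Let $G_j$ be the reduced resolvent, which inverts $P-\lambda_j$ on $\phi_j^\perp$ and annihilates $\phi_j$. It is real and self-adjoint. The gap and elliptic regularity give
\begin{equation}\label{Gj}
\norm{G_j}_{L^2\to L^2}\le2\tau^{3A/2},\qquad\norm{G_j\xi}_{C^k}\le\tau^C\norm\xi_{C^k}.
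\end{equation}

We record the effect of a further conformal factor $e^{2\sigma}$. Fix $p>n$. The operator $e^{-2\sigma}(P+q_\sigma):W^{2,p}\cap W_0^{1,p}\to L^p$ is holomorphic in $\sigma\in C^2$. At $\sigma=0$ its resolvent has norm at most $\tau^C$ on the circle of radius $\tau^{-3A/2}/4$ about $\lambda_j$. By a Neumann series, the same holds in a complex ball $\norm\sigma_{C^2}\le\tau^{-C}$. We apply Cauchy's estimates to the contour integrals for the spectral projection and the reduced resolvent. In a smaller ball of this form, they give the following.
\begin{itemize}
\item[(P1)] With a consistent choice of sign, $\phi_j$ changes by at most $\tau^C\norm\sigma_{C^2}$ in $L^\infty$. The function $G_j\xi$ changes by at most $\tau^C\norm\sigma_{C^2}\norm\xi_{L^\infty}$ in $L^\infty$.
\item[(P2)] The $j$th solution of \eqref{conf}, normalized by $(u,\phi_j)=1$, satisfies
\[
u=\phi_j+G_j(\phi_jL_{\lambda_j}\sigma)+O_{L^\infty}(\tau^C\norm\sigma_{C^2}^2).
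\]
\end{itemize}
The linear term in (P2) comes from the differentiated equation $(P-\lambda_j)\dot u=(L_{\lambda_j}\sigma+\dot\lambda)\phi_j$.

\begin{lemma}\label{lem_pert}
Let $g$ be admissible and $b\ge1$. Consider at most $\tau^C$ pairs $(j,\xi)$, where $j\in\mathcal J$ and $\xi\in C^\infty(M)$ is real, such that
\[
\norm\xi_{C^k}\le\tau^C,\qquad\norm{\phi_jG_j\xi}_{L^\infty}\ge\eta_b.
\]
There is $\sigma$ with $\norm\sigma_{C^k}\le\eta_b^2$ such that the eigenfunctions of $e^{2\sigma}g$ satisfy $\sup_{\supp\xi}|\phi_j|\ge\eta_{b+1}$ for all the pairs.
\end{lemma}
\begin{proof}
Write $\eta=\eta_b$, and let $N$ be the number of pairs. For a pair $\iota=(j,\xi)$ put
\[
\ell_\iota(\sigma)=(L_{\lambda_j}\sigma,\phi_jG_j\xi),\qquad\sigma_\iota=L_{\lambda_j}^{-1}(\phi_jG_j\xi).
\]
Then $\norm{\sigma_\iota}_{C^k}\le\tau^C$. As $\phi_jG_j\xi$ has Lipschitz constant at most $\tau^C$,
\[
\ell_\iota(\sigma_\iota)=\norm{\phi_jG_j\xi}^2\ge\tau^{-C}\eta^{n+2}\ge\eta^{n+3}.
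\]
Take $\sigma=\eta^{n+5}\sum_\iota\theta_\iota\sigma_\iota$, with $\theta_\iota$ independent and uniform on $[0,1]$. The number $(\phi_j,\xi)+\ell_\iota(\sigma)$ is affine in $\theta_\iota$, with slope at least $\eta^{2n+8}$. So its modulus is below $\eta^{2n+8}/(4N)$ with probability at most $1/(2N)$. Choose the $\theta_\iota$ so that this happens for no pair. By (P2),
\[
|(u,\xi)|\ge\eta^{2n+8}/(4N)-\tau^C\eta^{2n+10}\ge\eta^{2n+9}.
\]
The new normalized eigenfunction is $(1+o(1))e^{-\alpha\sigma}u$, and the claim follows.
\end{proof}

Fix a compact connected set $K\subset M^\inter$ that has nonempty interior, contains the centers of $B$ and $B'$, and satisfies $\Vol(M\setminus K)\le\delta$. Fix $\ell>0$ so that $10\ell$ is smaller than the diameter of $K$, the distance from $K$ to $\p M$, and the injectivity radius of $(\hat M,g_0)$.

\begin{lemma}\label{lem_three}
Let $g$ be admissible, $j\in\mathcal J$ and $x\in K$. Suppose that $\sup_{B(x,r)}|\phi_j|\ge\eta_b$. Then $\sup_{B(y,\varrho)}|\phi_j|\ge\eta_{b+2}$ for all $y\in B(x,r)$ and $\tau^{-C}\le\varrho\le r$.
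\end{lemma}
\begin{proof}
The function $U(s,z)=e^{\omega_js}\phi_j(z)$ is harmonic for $ds^2+g$. In coordinates, it solves a divergence form equation with uniformly elliptic and uniformly Lipschitz coefficients. For such equations, the three spheres inequality \cite[Section 2]{ARRV} states that
\[
\norm U_{L^2(B_{r_2})}\le C\norm U_{L^2(B_{r_1})}^\theta\norm U_{L^2(B_{r_3})}^{1-\theta},\qquad\frac c{\log(r_3/r_1)}\le\theta<1,
\]
for small concentric balls with $r_1<r_2$, when $r_3/r_2$ is a sufficiently large constant.

Center the balls at $(0,y)$ and take $r_1=c\varrho$ and $r_2=Cr$. Interior estimates and the bound $\omega_jr\le3\tau^{3/4}$ give
\[
\eta_b\le\tau^Ce^{C\tau^{3/4}}\Big(\sup_{B(y,\varrho)}|\phi_j|\Big)^\theta,\qquad\theta\ge c/\log\tau.
\]
This implies the claim.
\end{proof}

To use Lemma \ref{lem_pert}, we must rule out that $G_j$ is negligible between two distant balls. We do so by sending a beam with nonzero energy flux from one ball to the other.

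\begin{lemma}\label{lem_relay}
Let $g$ be admissible and $j\in\mathcal J$, and let $x,x'\in K$ satisfy $\ell\le d(x,x')\le2\ell$. Put $h=\tau^{-n-3}$. There are complex valued $f\in C_0^\infty(B(x,r/2))$ and $f'\in C_0^\infty(B(x',r/2))$, with $C^k$ norms at most $\tau^C$, such that the sets
\begin{align*}
Y&=\supp f\cup\{|\phi_j|\ge h\}\cup\{|G_jf|\ge h\},\\
Y'&=\supp f'\cup\{|G_jf'|\ge h\}
\end{align*}
have a common point.
\end{lemma}
\begin{proof}
\emph{Step 1: the beam.} We construct it for the fixed smooth metric $g_0$, with Laplacian $\Delta_0$, at the frequency $\omega=\omega_j(g)$. Take polar normal coordinates $(s,\vartheta)$ in which $x=(\ell,0)$ and $x'=(\ell',0)$, where $\ell'=\ell+d(x,x')$. Write the volume form as $\mathcal D\,ds\,d\vartheta$. Let $\psi\ne0$ be a real bump function on $\R^{n-1}$ with small support near $0$, and define
\[
b_0=\mathcal D^{-1/2}\psi(\vartheta/r),\qquad b_{l+1}=\frac i2\mathcal D^{-1/2}\int_\ell^s\mathcal D^{1/2}\Delta_0b_l\,ds.
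\]
The derivatives of $b_l$ of order $p$ are $O(r^{-2l-p})$. The function $w=e^{i\omega s}\sum_{l=0}^L\omega^{-l}b_l$ satisfies
\[
(\Delta_0+\omega^2)w=\omega^{-L}e^{i\omega s}\Delta_0b_L=O(\tau^{(1-L)/2}).
\]
We fix an integer $L\ge2A+1$.

Let $\zeta(s)$ increase from $0$ to $1$ for $|s-\ell|\le cr$, decrease to $0$ for $|s-\ell'|\le cr$, and be locally constant elsewhere. Here $c>0$ is small, and the $p$th derivative of $\zeta$ is $O(r^{-p})$. Put $v=\zeta w$. Let $f$ and $f'$ be the parts of $-2(\p_s\zeta)\p_sw-(\Delta_0\zeta)w$ near $x$ and near $x'$. They have the required supports and $C^k$ bounds. Since $\norm{g-g_0}_{C^1}\le C\tau^{-A}$ and $\norm v_{C^2}\le C\tau^2$, we obtain
\begin{equation}\label{beam}
\begin{gathered}
(P-\lambda_j)v=f+f'+e,\\
|v|\le C,\qquad|f|+|f'|\le C\tau^2,\qquad|e|\le C\tau^{2-A}.
\end{gathered}
\end{equation}
Near $x$ we have
\[
\im(f\bar v)=-\p_s(\zeta^2)\im(\bar w\,\p_sw)=-\p_s(\zeta^2)\big(\omega b_0^2+O(r^{-2})\big),
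\]
and this function is supported in $|\vartheta|\le Cr$. Its integral for $g_0$ is thus $-\omega r^{n-1}(\int\psi^2+o(1))$. Passing to the volume form of $g$ changes the integral by $O(\tau^{2-A})$. Hence
\begin{equation}\label{flux}
|\im(f,v)|\ge\tau^{-n}.
\end{equation}

\emph{Step 2: the flux.} Suppose that $Y\cap Y'=\emptyset$. Split $e=e_1+e_2$ with $e_1=1_Ye$, and put $F_1=f+e_1$ and $F_2=f'+e_2$. Then $F_2$ vanishes on $Y$, and $e_1$ vanishes on $Y'$. By \eqref{beam},
\[
v=G_j(F_1+F_2)+(v,\phi_j)\phi_j,\qquad(F_1,\phi_j)=-(F_2,\phi_j).
\]
Since $G_j$ is self-adjoint, it follows that
\begin{align*}
(f,v)={}&(F_1,G_jF_1)+(G_jf,F_2)+(e_1,G_jf')-\bar{(v,\phi_j)}\,(F_2,\phi_j)\\
&+(e_1,G_je_2)-(e_1,v).
\end{align*}
The first term on the right is real. The next three are $O(h\tau^2)=O(\tau^{-n-1})$, by the definitions of $Y$ and $Y'$. By \eqref{Gj} and \eqref{beam}, the last two are $O(\tau^{4-A/2})$, which is $O(\tau^{-n-1})$ as well. This contradicts \eqref{flux}.
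\end{proof}

\begin{lemma}\label{lem_step}
Let $g=e^{2\sigma'}g_*$ with $\norm{\sigma'}_{C^k}\le\eta_0/2$, and let $b\ge0$. Consider at most $\tau^C$ triples $(j,x,x')$ as in Lemma \ref{lem_relay}, each satisfying $\sup_{B(x,r)}|\phi_j|\ge\eta_b$. There is $\sigma$ with $\norm\sigma_{C^k}\le\eta_1$ such that the eigenfunctions of $e^{2\sigma}g$ satisfy $\sup_{B(x',r)}|\phi_j|\ge\eta_{b+6}$ for all the triples.
\end{lemma}
\begin{proof}
For each triple take $f$, $f'$ and a point $p\in Y\cap Y'$ from Lemma~\ref{lem_relay}. By \eqref{Gj}, there is $\varrho=\tau^{-C}\le r/2$ such that $G_jf$ and $G_jf'$ oscillate by at most $h/2$ on $B(p,\varrho)$. We first arrange that
\begin{equation}\label{mid}
\sup_{B(p,\varrho)}|\phi_j|\ge\eta_{b+4}\quad\text{for all the triples}.
\end{equation}

If $|\phi_j(p)|\ge h$, this supremum is already at least $\eta_{b+2}$. The same holds if $p\in\supp f$, by Lemma \ref{lem_three}. Otherwise $|G_jf(p)|\ge h$. In that case let $\xi\ge0$ be a bump of integral one supported in $B(p,\varrho)$, with $\norm\xi_{C^k}\le\tau^C$. Then
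\[
|(f,G_j\xi)|=|(G_jf,\xi)|\ge h/2.
\]
So $|G_j\xi|\ge\tau^{-C}$ on a ball of radius $\tau^{-C}$ centered in $\supp f$. By Lemma~\ref{lem_three}, $\norm{\phi_jG_j\xi}_{L^\infty}\ge\eta_{b+3}$.

Apply Lemma \ref{lem_pert} to these pairs $(j,\xi)$. The perturbation has size at most $\eta_{b+3}^2$, and it gives \eqref{mid} for the corresponding triples. For the other triples \eqref{mid} follows from (P1).

We continue with the new metric, which is admissible. If $p\in\supp f'$, then $B(p,\varrho)\subset B(x',r)$, and \eqref{mid} is stronger than the desired bound. Otherwise (P1) shows that $|G_jf'|\ge h/4$ on $B(p,\varrho)$ for the new metric. By \eqref{mid}, either the real or the imaginary part $\xi$ of $f'$ then satisfies $\norm{\phi_jG_j\xi}_{L^\infty}\ge\eta_{b+5}$.

A second application of Lemma \ref{lem_pert} gives the claim for these triples. This perturbation has size at most $\eta_{b+5}^2$, so by (P1) the claim also holds for the triples with $p\in\supp f'$.
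\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_dense}]
Nash's heat kernel bound \cite[Section 2.4]{Da} holds uniformly for the metrics $e^{2\sigma}g_0$ with $|\sigma|\le1$. It gives
\[
\sum_{\omega_j\le s}\phi_j(x)^2\le Cs^n,\qquad x\in M,\ s\ge1,
\]
with $C$ depending only on $(M,g_0)$. Let $\mathcal J'$ consist of those $j\in\mathcal J$ for which $\norm{\phi_j}^2_{L^2(K)}\ge1/2$ in the metric $g_*$. We integrate the bound over $M$ with $s=\delta\tau$, and over $M\setminus K$ with $s=2\tau$. This shows that at most $C_0\delta\tau^n$ indices with $\omega_j(g_*)\le2\tau$ lie outside $\mathcal J'$.

There is an integer $m_0$ such that any two points of $K$ are joined by a chain in $K$ with exactly $m_0$ steps, each of length between $\ell$ and $2\ell$. Indeed, compactness and connectedness give chains with a fixed number of steps of length at most $\ell/4$, if repetitions are allowed. Between any two consecutive points we insert a point of $K$ at distance $3\ell/2$ from the first.

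For each $j\in\mathcal J'$, choose a point of $K$ where $|\phi_j|\ge\eta_0$, and join it by such chains to the centers of $B$ and $B'$. Starting from $g_*$, apply Lemma \ref{lem_step} $m_0$ times, each time advancing all the chains by one step. This is allowed since $m_0\eta_1\le\eta_0/2$.

For the final metric and $j\in\mathcal J'$, the supremum of $|\phi_j|$ within distance $r$ of either center is at least $\eta_{6m_0}$. The Lipschitz bound on $\phi_j$ shows that its $L^2$ norms on $B$ and $B'$ are at least $\eta_{6m_0+1}\ge e^{-\tau^{4/5}}$. The total perturbation has size at most $\tau^{-A}+\eta_0\le1/\tau$. Every index with $\omega_j\le\tau$ for the final metric has $\omega_j(g_*)\le2\tau$, so the count of exceptions applies.
\end{proof}

\subsection{From interior balls to arbitrary measurement sets}

\begin{lemma}\label{lem_cauchy}
Let $\Gamma$ be a measurement set and $\e>0$. There are a ball $B\subset M^\inter$ and $c>0$ with the following property. Let $\tau$ be large and $\norm\sigma_{C^3}\le1$, and let $\phi$ be a normalized eigenfunction of $e^{2\sigma}g_0$ with $\lambda\le\tau^2$. If $\norm{\T_\Gamma\phi}_{L^2(\Gamma)}\le e^{-\e\tau}$, then $\norm\phi_{L^2(B)}\le e^{-c\tau}$.
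\end{lemma}
\begin{proof}
This is clear for interior sets. For boundary sets we use the interior stability estimate for the Cauchy problem \cite{ARRV}. Let $U$ solve a divergence form elliptic equation with Lipschitz coefficients in $\mathcal Q=(-1,1)^n\times(0,1)$. Suppose that $U$ vanishes on the bottom face, and let $\eta$ be the $L^2$ norm of its conormal derivative there. For a fixed cube $\mathcal Q'\Subset\mathcal Q$, the estimate reads
\[
\norm U_{L^2(\mathcal Q')}\le C\eta^\theta\big(\norm U_{L^2(\mathcal Q)}+\eta\big)^{1-\theta}.
\]
Here $C$ and $\theta\in(0,1)$ depend on the coefficients only through their ellipticity and Lipschitz constants.

Take $U=e^{\sqrt\lambda s}\phi$ in a boundary chart at a point of $\Gamma$, and dilate a box of small size $\rho$ to $\mathcal Q$. The dilation does not worsen these constants. We obtain a ball $B\subset M^\inter$, depending on $\rho$, such that
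\[
\norm\phi_{L^2(B)}\le C_\rho\,e^{2\rho\tau}e^{-\theta\e\tau},
\]
with $\theta$ independent of $\rho$. It remains to choose $\rho<\theta\e/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_generic}]
Choose a countable family of measurement sets such that every measurement set contains one of them. For $\Gamma,\Gamma'$ in this family and an integer $l\ge1$, let $\mathcal U(\Gamma,\Gamma',l)$ be the set of $g\in\mathcal G$ such that
\[
N_\Gamma(\tau,1/l)+N_{\Gamma'}(\tau,1/l)<\tau^n/l\quad\text{for some }\tau>l.
\]

If metrics converge in $C^\infty$, then orthonormal families of their eigenfunctions with $\lambda\le\tau^2$ have subsequences converging in $C^1(M)$. The inequalities defining $N_\Gamma$ pass to the limit. So $N_\Gamma(\tau,\e)$ is upper semicontinuous in $g$, and $\mathcal U(\Gamma,\Gamma',l)$ is open.

To prove density, fix $g_0\in\mathcal G$ and $k\ge3$. Let $B$ and $B'$ be the balls given by Lemma \ref{lem_cauchy} for $\Gamma$ and $\Gamma'$, with $\e=1/l$. Apply Proposition \ref{prop_dense} with $2C_0\delta<1/l$. For large $\tau$, the eigenfunctions counted by $N_\Gamma(\tau,1/l)$ or $N_{\Gamma'}(\tau,1/l)$ lie in the span of the at most $C_0\delta\tau^n$ exceptions. Hence $e^{2\sigma}g_0\in\mathcal U(\Gamma,\Gamma',l)$. Since $\norm\sigma_{C^k}\le1/\tau$, and $k$ and $\tau$ can be arbitrarily large, the set is dense.

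The space $\mathcal G$ is homeomorphic to an open subset of a Fr\'echet space. By Baire's theorem, the intersection $\mathcal G_0$ of all the sets $\mathcal U(\Gamma,\Gamma',l)$ is a dense $G_\delta$ set. The number $N_\Gamma(\tau,\e)$ does not increase when $\Gamma$ or $\e$ increases. Therefore every $g\in\mathcal G_0$ satisfies \eqref{cond} for all measurement sets. The uniqueness statement is Theorem \ref{thm_main} with $(\Gamma,\Gamma')=(\Src_1,\Rec_1)$.
\end{proof}

\end{document}
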